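\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Variable order porous media equations beyond the $q$-Gaussian approximation:\\ Expansion to all orders, limit laws and exact tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variable order (VO) porous media equation in $1+1$ dimensions has been solved approximately by $q$-Gaussians, with the rate of change of $q$ neglected. This article treats it without that approximation, for every measurable $q(t)$ in a compact subset of $[1,2)$ and every initial distribution with a finite mean. We expand the solution around the $q$-Gaussian to any order, with an $L^1$ error bound valid at all times. We classify all limit laws, which gives a necessary and sufficient condition for the central limit theorem. We also find the exact tails of the Green function. They are governed by the largest past value of $q$, and they show that the Green function is a VO $q$-Gaussian only when $q$ is constant.
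\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Fokker-Planck equations are a standard description of anomalous diffusion in physics, biology and finance. The best known is the porous media equation (PME), whose source solutions are the Barenblatt profiles, or $q$-Gaussians~\cite{VazquezPME,Plastino,TsallisBukman}. They fit the probability density function (PDF) of price returns over short horizons~\cite{Alonso}. Over longer horizons the fitted index $q$ drifts towards $1$~\cite{Tang,Boor}.

To model this drift, Tang, Gharari, Arias-Calluari, Alonso-Marroquin and Najafi~\cite{Tang} studied the variable order (VO) equation
\begin{equation}
t^{1-\xi(t)}\partial_tP=D(t)\,\partial_x^2P^{\nu(t)},\qquad \nu=2-q,
\label{VO}
\end{equation}
whose left side is the local (Katugampola) derivative of order $\xi(t)$. For $1\le q<2$ they separated variables, dropped the derivatives of $q$, and obtained a $q(t)$-Gaussian with a width in closed form. They did not estimate the error. Their calculation also leaves open whether other initial data approach this profile, and whether $q(t)\to1$ makes the true solution obey the central limit theorem (CLT).

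Much more is known at constant order (CO). Convergence to the $q$-Gaussian, optimal rates, tails and higher asymptotics are established in Refs.~\cite{FriedmanKamin,CarrilloVazquez,KimMcCann,DKM}, and relaxation from one $q$-Gaussian to another is studied in Ref.~\cite{Schwammle}. There are extensions to time-dependent coefficients with a fixed exponent~\cite{Malacarne} and to fixed nonlinearities other than a power~\cite{CDT}. Solutions with two different constant exponents are compared in Refs.~\cite{BenilanCrandall,Pan,CGS}. Existence, uniqueness and localization for variable exponents are treated in Ref.~\cite{Antontsev}. We know of no earlier result on the accuracy of the VO $q$-Gaussian, or on the limit laws and tails of Eq.~(\ref{VO}).

This paper settles these three questions. Theorem~\ref{T1} shows that the $q$-Gaussian, with a corrected width, is the leading term of an expansion that holds to all orders. Theorem~\ref{T2} identifies every limit law and the functions $q(t)$ that lead to it. Theorem~\ref{T3} gives the tails of the Green function, including the constant. None of the three assumes that $q$ is slow or even continuous.

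Section~\ref{SCO} recalls the CO solution. Section~\ref{SVO} presents the VO results, and Section~\ref{SApp} applies them to the exponents reported for the S\&P500 and Bitcoin. The proofs are completed in the appendices.

\section{Constant order diffusion and its $q$-Gaussian profile}\label{SCO}

We assume that $D(t)t^{\xi(t)-1}$ is positive and integrable on bounded intervals. In the time $\tau=\int_0^tD(t')t'^{\,\xi(t')-1}dt'$, Eq.~(\ref{VO}) reads $\partial_\tau P=\partial_x^2P^\nu$.

Suppose that $q$ equals a constant $r\in[1,2)$, and put $\mu=2-r$. The Green function is then $\phi^{-1}G_r(x/\phi)$, with $\phi=[(1+\mu)\tau]^{1/(1+\mu)}$. The profile is the probability density that solves
\begin{equation}
\partial_yG_r^{\mu}+yG_r=0,
\label{profile}
\end{equation}
namely
\begin{equation}
G_r(y)=g_r\,e_r\!\left[-\frac{g_r^{\,r-1}y^2}{2\mu}\right],\qquad g_r=(2\mu C_r^2)^{-1/(3-r)}.
\label{Gr}
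\end{equation}
Here $e_r[z]=[1+(1-r)z]^{1/(1-r)}$ and $C_r=\int e_r[-y^2]\,dy$. The profile $G_1$ is the standard normal density.

We use the following classical facts about $\partial_\tau P=\partial_x^2P^\mu$ on the line, for $0<\mu\le1$~\cite{HerreroPierre,VazquezSm}. Every bounded probability density generates a bounded solution that is continuous in $L^1$, conserves mass, and is smooth and positive for $\tau>0$. If the initial density is even and nonincreasing in $|x|$, so is the solution.

\section{Solutions of the variable order equation}\label{SVO}

From now on $q$ is measurable, and $q$ and the initial distribution $P_0$ satisfy
\begin{equation}
1\le q(t)\le\bar q<2,\qquad m_0\equiv\int|x|\,P_0(dx)<\infty .
\end{equation}
We write $\kappa=2-\bar q$, so that $\kappa\le\nu\le1$.

\subsection{The width as a clock}

Let $\phi$ be the positive solution of
\begin{equation}
\phi^{\nu}\,\frac{d\phi}{d\tau}=1,\qquad\phi(0)=0.
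\label{clock}
\end{equation}
This equation appears in Ref.~\cite{Tang}, where it is integrated approximately. We use its exact solution as the time variable. We denote the running value of this variable by $s$ and its value at the moment of observation by $\phi$, and we regard $q$ and $P$ as functions of $s$. Since $d\tau=s^\nu ds$, Eq.~(\ref{VO}) becomes
\begin{equation}
\partial_sP=\partial_x^2(sP)^{\nu(s)}.
\label{main}
\end{equation}

By a solution we mean a family of probability densities, continuous in $L^1$ for $s>0$ and bounded on compact intervals of $s>0$, that satisfies Eq.~(\ref{main}) in distributions and tends weakly to $P_0$ as $s\to0$. Appendix~\ref{AppA} shows that there is exactly one, and that
\begin{equation}
2\|P(s)\|_\infty\le\operatorname{TV}P(s)\le\frac{\sqrt{2/\pi}}{\kappa s},\qquad \int|x|P(x,s)\,dx\le m_0+\frac{2s}{\kappa},
\label{apriori}
\end{equation}
where $\operatorname{TV}$ is the total variation in $x$. The Green function is the solution with $P_0=\delta_0$. The rescaled PDF is $\rho(y,s)=sP(sy,s)$.

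\subsection{Expansion around the $q$-Gaussian}

Fix $\phi$ and put $u=\ln(s/\phi)\le0$. Then
\begin{equation}
\partial_u\rho=\partial_y(\partial_y\rho^\nu+y\rho).
\label{resc}
\end{equation}
We approximate the history of $q$ by $r+p(u)$, where
\begin{equation}
p(u)=\sum_{k=1}^N\epsilon^kc_k\frac{u^k}{k!},\qquad r\in[1,\bar q],\quad|c_k|\le1,\quad0\le\epsilon\le1 .
\label{poly}
\end{equation}
With $G=G_r$ and $\mu=2-r$, we look for $\rho\approx G(1+H)$, where $H=\sum_{k=1}^N\epsilon^kH_k(y,u)$ is even in $y$ and $\int GH_k\,dy=0$. Define $S_k$ by the formal expansion
\begin{equation}
[G(1+H)]^{\mu-p}=G^\mu\Big[1+\sum_{k=1}^N\epsilon^k(\mu H_k+S_k)+O(\epsilon^{N+1})\Big].
\label{Sk}
\end{equation}
Each $S_k$ is a polynomial in $u$, $\ln G$ and $H_1,\dots,H_{k-1}$. For example, $S_1=-c_1u\ln G$.

Integrating Eq.~(\ref{resc}) from $0$ to $y$ and using Eq.~(\ref{profile}), we find at order $\epsilon^k$
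\begin{equation}
\mathcal I\,\partial_uH_k-\mathcal JH_k=\partial_y(G^\mu S_k),\qquad
\mathcal Ih\equiv\int_0^yGh,\qquad\mathcal Jh\equiv G\,\partial_y(\mu G^{\mu-1}h).
\label{hier}
\end{equation}
The operator $\mathcal J$ is inverted by one quadrature,
\begin{equation}
\mathcal J^{-1}f=\frac{G^{1-\mu}}{\mu}\Big(\int_0^y\frac fG-c\Big),
\label{Jinv}
\end{equation}
where $c$ is fixed by $\int G\,\mathcal J^{-1}f\,dy=0$. Hence Eq.~(\ref{hier}) is solved recursively by
\begin{equation}
H_k=-\sum_{j\ge0}(\mathcal J^{-1}\mathcal I\,\partial_u)^j\,\mathcal J^{-1}\partial_y(G^\mu S_k).
\label{Hk}
\end{equation}
The sum is finite because, by induction, $S_k$ is a polynomial in $u$.

The error is measured by the average over the past
\begin{equation}
\langle f\rangle_\phi=\frac2\pi\int_0^\phi\frac{f(s)\,ds}{\sqrt{\phi^2-s^2}} .
\end{equation}

\begin{theorem}\label{T1}
For each $N\ge0$ there is a constant $C$, depending only on $N$ and $\bar q$, such that for every solution, every $\phi>0$ and every choice of the parameters in Eq.~(\ref{poly}),
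\begin{equation}
\Big\|\rho(\cdot,\phi)-G_r\Big[1+\sum_{k=1}^N\epsilon^kH_k(\cdot,0)\Big]\Big\|_1
\le C\Big(\frac{m_0}{\phi}+\epsilon^{N+1}+\big\langle|q-r-p|\big\rangle_\phi\Big).
\label{bound}
\end{equation}
For $\bar q\le8/5$, the case $N=\epsilon=0$ holds with explicit constants:
\begin{equation}
\|\rho(\cdot,\phi)-G_r\|_1\le1.3\,\frac{m_0}{\phi}+7.3\,\langle|q-r|\rangle_\phi .
\label{explicit}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{AppB}. Consider a slowly varying exponent $q=Q(\epsilon\ln s)$, with $|Q^{(k)}|\le1$ for $1\le k\le N+1$. Take $r=Q(\epsilon\ln\phi)$ and $c_k=Q^{(k)}(\epsilon\ln\phi)$. Then $|q-r-p|\le|\epsilon u|^{N+1}$, so the expansion gives the Green function to within $C\epsilon^{N+1}$, uniformly for $0<\phi<\infty$.

The first correction is $H_1=c_1(uh_0+h_1)$, with
\begin{equation}
h_0=\mathcal J^{-1}\partial_y(G^\mu\ln G)=\partial_r\ln G_r,\qquad h_1=\mathcal J^{-1}\mathcal Ih_0 .
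\end{equation}
The second form of $h_0$ follows by differentiating Eq.~(\ref{profile}) in $r$. Both $\mathcal I$ and $\mathcal J^{-1}$ are injective, so $h_1\ne0$. Taking $N=1$ gives the exact leading error of the $q$-Gaussian for the Green function:
\begin{equation}
\|\rho(\cdot,\phi)-G_{q(\phi)}\|_1=\Big|\frac{dq}{d\ln\phi}\Big|\,\|G_{q(\phi)}h_1\|_1+O(\epsilon^2).
\end{equation}
The term $m_0/\phi$ in Eq.~(\ref{bound}) also has the optimal order, as a translated CO Green function shows.

The width must be taken from Eq.~(\ref{clock}). The closed form in Ref.~\cite{Tang} is $\hat\phi=\phi_0[\int_0^\tau(1+\nu)\phi_0^{-1-\nu}d\tau']^{1/(1+\nu(\tau))}$, with $\phi_0$ a constant. It satisfies
\begin{equation}
(\hat\phi/\phi)^{1+\nu(\phi)}=\int_{-\infty}^0(1+\nu(s))\,e^{(1+\nu(s))u}\,(\phi/\phi_0)^{\nu(s)-\nu(\phi)}\,du .
\end{equation}
Let $Q$ be nonincreasing, and let $\epsilon\to0$ with $\vartheta=\epsilon\ln\phi>0$ fixed. The last factor is at most $1$ and tends to $e^{-\vartheta Q'(\vartheta)u}$. By dominated convergence,
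\begin{equation}
\frac{\hat\phi}{\phi}\longrightarrow\left[\frac{3-Q(\vartheta)}{3-Q(\vartheta)+\vartheta|Q'(\vartheta)|}\right]^{1/(3-Q(\vartheta))}.
\end{equation}
So the closed form can be off by a finite factor however slowly $q$ varies.

\subsection{Limit laws and the central limit theorem}

For a probability measure $\omega$ on $[1,\bar q]$, put $\Psi_\omega(z)=\int z^{2-q}\,\omega(dq)$. The analogue of Eq.~(\ref{profile}) is $\partial_y\Psi_\omega(G_\omega)+yG_\omega=0$. Its positive solution with peak value $g$ is given by
\begin{equation}
\frac{y^2}2=\int_{G_\omega(y)}^{g}\Psi_\omega'(z)\,\frac{dz}z .
\label{Gomega}
\end{equation}
Its mass is $2\sqrt2\int_0^1[\int g^{1+\nu}\int_v^1\nu z^{\nu-2}dz\,\omega(dq)]^{1/2}dv$, which increases continuously from $0$ to $\infty$ with $g$. We choose the $g$ that gives mass one. For $\omega=\delta_r$ we recover $G_r$.

Let $\bar\omega_\phi=\phi^{-1}\int_0^\phi\delta_{q(s)}\,ds$ be the distribution of the past values of $q$.

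\begin{theorem}\label{T2}
Suppose that $\tau\to\infty$ as $t\to\infty$, and let $P$ be any solution. The following are equivalent as $\phi\to\infty$.

(i) For some scale $b(\phi)>0$, the density $bP(by,\phi)$ converges weakly to a probability law other than $\delta_0$.

(ii) The measure $\bar\omega_\phi$ converges weakly to some $\omega$.

In that case $\|\rho(\cdot,\phi)-G_\omega\|_1\to0$. The limit is a $q$-Gaussian of index $r$, of any width, if and only if $\omega=\delta_r$. In particular, the CLT holds under some rescaling if and only if
\begin{equation}
\frac1\phi\int_0^\phi\big(q(s)-1\big)\,ds\to0 .
\label{CLT}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{AppC}. Every $G_\omega$ occurs as a limit: take $q$ periodic in $s$, with distribution $\omega$ over one period.

\subsection{Tails of the Green function}

The center of the PDF forgets the remote past of $q$, by Eq.~(\ref{bound}). The tails do not. The diffusivity is $\nu P^{1-q}$, so where $P$ is small the periods with the largest $q$ dominate the spreading. Let $q_*(\tau)$ be the essential supremum of $q$ on $(0,\tau)$.

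\begin{theorem}\label{T3}
The Green function is even and nonincreasing in $|x|$. If $q_*=q_*(\tau)>1$, then
\begin{equation}
\lim_{|x|\to\infty}\frac1{x^2}\int_0^\tau P(x,\tau)^{1-q(\tau')}\,d\tau'=\frac{q_*-1}{2(2-q_*)(3-q_*)} .
\label{tail}
\end{equation}
Consequently $P(x,\tau)=|x|^{-2/(q_*-1)+o(1)}$. Moreover, if at every $t>0$ the Green function is a $q(t)$-Gaussian of some width, then $q$ is constant.
\end{theorem}

The proof is in Appendix~\ref{AppD}. In Eq.~(\ref{tail}) the PDF is evaluated at the final time, and only the exponent is integrated.

As an example, let $q$ be nonincreasing, with $q=q_0-k\tau+o(\tau)$ near $\tau=0$ and $k>0$. Laplace's method shows that the integral is asymptotic to $P^{1-q_0}/(k|\ln P|)$. Therefore
\begin{equation}
P(x,\tau)\sim\left[\frac{(2-q_0)(3-q_0)}{k\,x^2\ln|x|}\right]^{1/(q_0-1)} .
\end{equation}
This tail has a logarithmic factor that no $q$-Gaussian has, and it is the same for all $\tau>0$.

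\section{Application to the exponents fitted for the S\&P500 and Bitcoin}\label{SApp}

Reference~\cite{Tang} reports indices that decrease towards $1$ from $q_0=1.414$ (S\&P500) and $q_0=1.514$ (Bitcoin). We analyze no data here. We state what Eq.~(\ref{VO}) predicts when such a function is used as its exponent.

Both values are below $8/5$, so Eq.~(\ref{explicit}) bounds the error of the $q$-Gaussian. If the PDF is written as $(C_q\Phi)^{-1}e_q[-(x/\Phi)^2]$, the bound applies to the width $\Phi=\phi/(g_qC_q)$.

If $q\to1$ and $\tau\to\infty$, then Eq.~(\ref{CLT}) holds, and every solution becomes Gaussian in $L^1$. No rate of convergence of $q$ is needed.

The tails of the Green function, however, keep the exponents $2/(q_0-1)\approx4.83$ and $3.89$ at all times. Both lie between $3$ and $5$. The model therefore has finite variance and infinite kurtosis at every horizon, even after $q$ has reached $1$. A $q(t)$-Gaussian with $q(t)<q_0$ underestimates the model's probability of a large return by a factor that diverges with the size of the return.

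\section{Discussion}

The VO $q$-Gaussian of Ref.~\cite{Tang} has the right leading shape when $q$ changes little while the width doubles. Its small parameter is $dq/d\ln\phi$, and Eq.~(\ref{Hk}) gives every correction by quadratures. Other features depend on the whole history of $q$: the limit law is fixed by the distribution of its past values, and the tail exponent by their supremum. This suggests a test of the model on price returns, since the index fitted to the center should fall with the horizon while the far-tail exponent stays fixed.

A drift that depends only on time is removed by a translation, so it is covered too. The proofs use one space dimension and $1\le q\le\bar q<2$, and we make no claim outside this setting.

\appendix

\section{Stability, existence and uniqueness}\label{AppA}

\emph{The clock.} The right side of $d\phi/d\tau=\phi^{-\nu}$ is decreasing and locally Lipschitz in $\phi>0$. So the distance between two solutions cannot grow. This gives uniqueness, and it shows that the solutions with $\phi(0)=\eta$ converge uniformly as $\eta\to0$. Since $\min(1,1/\phi)\le d\phi/d\tau\le\max(1,1/\phi)$, the limit is positive for $\tau>0$, solves Eq.~(\ref{clock}), and tends to infinity exactly when $\tau$ does. The changes of time are absolutely continuous in both directions. If $\phi$ stays bounded, we extend $q(s)$ arbitrarily.

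The main tool is the following lemma. Its proof combines the classical duality method~\cite{VazquezPME} with Kruzhkov's doubling of variables, in the sharp form of Andrews and Clutterbuck~\cite{AndrewsClutterbuck}. We allow a measurable family $\omega_s$ of probability measures on $[1,\bar q]$. Equation~(\ref{main}) is the case $\omega_s=\delta_{q(s)}$. We write $W$ for the Wasserstein distance of order one, which is the $L^1$ distance between distribution functions.

\begin{lemma}\label{L1}
Let $0<s_0<\phi$, and let $P_1,P_2\in C([s_0,\phi];L^1)$ be bounded probability densities with
\[
\partial_s(P_1-P_2)=\partial_x^2\big[\Psi_{\omega_s}(sP_1)-\Psi_{\omega_s}(sP_2)\big]+\partial_xf,\qquad f\in L^1 .
\]
Put $\alpha(s)=\kappa\min\{s,\|P_1(s)\|_\infty^{-1},\|P_2(s)\|_\infty^{-1}\}$ and $A(s)=\int_s^\phi\alpha$. Then
\begin{equation}
\|P_1(\phi)-P_2(\phi)\|_1\le\frac{W(P_1(s_0),P_2(s_0))}{\sqrt{\pi A(s_0)}}+\int_{s_0}^\phi\frac{\|f(s)\|_1}{\sqrt{\pi A(s)}}\,ds .
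\label{stab}
\end{equation}
\end{lemma}

\begin{proof}
Let $w=P_1-P_2$ and write the bracket as $aw$, with $a=\alpha$ where $w=0$. Elsewhere put $z=s\max(P_1,P_2)$. Concavity of $\Psi=\Psi_{\omega_s}$ gives
\[
\alpha\le\kappa s\min(1,1/z)\le s\Psi'(z)\le a\le s\Psi(z)/z\le s\max(1,1/z).
\]
If $a>M>\phi$, it follows that $z<\phi/M$ and $|aw|\le\Psi(z)\le(\phi/M)^\kappa$.

Extend $a_M=\min(a,M)$ and $\alpha$ outside $[s_0,\phi]$ by the constant $\inf\alpha>0$. Mollify both with the same kernel, obtaining $a_n\ge\alpha_n\ge\inf\alpha$, and let $A_n(s)=\int_s^\phi\alpha_n$. Given $\chi\in C_c^\infty$ with $|\chi|\le1$, let $\psi$ be the smooth, rapidly decreasing solution of
\[
\psi_s+a_n\psi_{xx}=0,\qquad\psi(\cdot,\phi)=\chi .
\]
We claim that
\begin{equation}
\iint a_n\psi_{xx}^2\le\tfrac12\|\chi'\|_2^2,\qquad\|\psi_{xx}(s)\|_1\le\|\chi''\|_1,\qquad\|\psi_x(s)\|_\infty\le\frac1{\sqrt{\pi A_n(s)}} .
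\label{dual}
\end{equation}
The first bound follows on multiplying the equation by $\psi_{xx}$. The second holds because $\psi_{xx}$ solves a linear Fokker-Planck equation in reversed time.

For the third, consider on $x>x'$ the operator
\[
\mathcal M=\partial_s+a_n(x,s)\partial_x^2+a_n(x',s)\partial_{x'}^2-2\alpha_n\partial_x\partial_{x'} .
\]
Its second order part is nonnegative because $a_n\ge\alpha_n$, and it annihilates $Z=\psi(x,s)-\psi(x',s)$. The function $\Omega=2\operatorname{erf}[(x-x')/(4\sqrt{A_n})]$ is concave in $x-x'$, so $\mathcal M\Omega\le\Omega_s+4\alpha_n\Omega''=0$. Also $|Z|\le\Omega$ at $x=x'$ and at $s=\phi$. The maximum principle for bounded functions gives $|Z|\le\Omega$ everywhere, and $x'\to x$ gives the claim.

Testing the equation for $w$ with $\psi$ yields
\[
\int\chi\,w(\phi)=\int\psi(s_0)w(s_0)-\iint f\psi_x+\iint(a-a_n)w\,\psi_{xx}.
\]
The first two terms are bounded by the right side of Eq.~(\ref{stab}), with $A_n$ in place of $A$. The last is at most
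\[
\phi(\phi/M)^\kappa\|\chi''\|_1+\|(a_M-a_n)w\|_{L^2}\|\psi_{xx}\|_{L^2}.
\]
Let $n\to\infty$, using $w\in L^2$ and dominated convergence. Then let $M\to\infty$ and take the supremum over $\chi$.
\end{proof}

\emph{Proof of Eq.~(\ref{apriori}).} Apply the lemma to a solution and its translate by $h$, for which $W=|h|$. Letting $s_0\to0$ and $h\to0$ gives
\[
2\|P(s)\|_\infty\le\operatorname{TV}P(s)\le(\pi A_0(s))^{-1/2},\qquad A_0(s)=\int_0^s\alpha .
\]
Since also $0<A_0\le s^2/2$, both $s$ and $\|P\|_\infty^{-1}$ are at least $\sqrt{2A_0}$. Thus $A_0'\ge\kappa\sqrt{2A_0}$, so $\sqrt{2A_0}\ge\kappa s$. This is the first bound. It implies $(sP)^\nu\le1/\kappa$, and hence
\begin{equation}
\Big|\int\chi\,[P(s)-P(s')]\Big|\le\kappa^{-1}\|\chi''\|_1|s-s'|
\label{lip}
\end{equation}
for smooth, rapidly decreasing $\chi$. Next, test with a mollification of $\min(|x|,R)-R$. The positive part of its second derivative has mass $2$, and $R\to\infty$ gives the moment bound.

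\emph{Uniqueness.} Weak convergence and the moment bound imply $W(P(s),P_0)\to0$. Lemma~\ref{L1} with $s_0\to0$ then gives uniqueness. These arguments also apply to a general family $\omega_s$.

\emph{Compactness.} Consider a sequence of solutions with bounded $m_0$ and arbitrary exponents in $[1,\bar q]$. By Eq.~(\ref{apriori}), on compact intervals of $s>0$ their values lie in a compact subset of $L^1$. By Eq.~(\ref{lip}) and the Arzel\`a-Ascoli theorem, a subsequence converges in $L^1$, locally uniformly in $s>0$.

\emph{Existence.} If $q$ is a step function and $P_0$ is a bounded density, we join the CO solutions of Section~\ref{SCO}. In general, approximate $q$ almost everywhere by step functions and $P_0$ in $W$ by bounded densities, and use compactness. The limit solves Eq.~(\ref{main}), and it attains $P_0$ by Eq.~(\ref{lip}).

\section{Proof of the expansion}\label{AppB}

Here $C$ and $K$ denote constants that depend only on $N$ and $\bar q$ and may change from line to line.

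\emph{Weights.} The peak value $g=g_r$ lies between two positive constants. Put $\Lambda=G^{(\mu-1)/2}$, $\ell=\ln(g/G)$ and $L=1+\ell$. Equations~(\ref{profile}) and (\ref{Gr}) give
\[
\Lambda^2=g^{\mu-1}+\frac{1-\mu}{2\mu}y^2=g^{\mu-1}e^{(1-\mu)\ell},\qquad\ell'=\frac y{\mu\Lambda^2},\qquad y^2\le2\mu\Lambda^2\ell .
\]
Therefore
\[
C^{-1}\le\Lambda\le C(1+|y|),\qquad|\Lambda'|\le C,\qquad|y|\le C\Lambda L,\qquad\Lambda|\ell'|\le CL .
\]
For $y\ge1$ we have $dy/\Lambda=\mu\Lambda\,d\ell/y\le C\,d\ell$. Integrating in $\ell$ gives
\begin{equation}
\int_{|y|}^\infty G^\lambda\Lambda^{-1}L^K\le C\,G(y)^\lambda L(y)^K,\qquad\kappa\le\lambda\le1 .
\label{wt}
\end{equation}
This also holds for $|y|\le1$, where both sides are of order one.

\emph{Bounds on $H_k$.} Let $\mathcal S$ be the algebra of even $C^1$ functions with $|h|+\Lambda|h'|\le CL^K$. It contains $\ln G$. Let $\mathcal S_0$ be its subset with $\int Gh=0$. Let $\mathcal F$ be the odd continuous functions with $|f|\le CG\Lambda L^K$. Three mapping properties hold.

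(a) If $h\in\mathcal S$, then $\partial_y(G^\mu h)=-yGh+G\Lambda^2h'\in\mathcal F$.

(b) If $h\in\mathcal S_0$, then $\mathcal Ih=-\int_y^\infty Gh\in\mathcal F$, by Eq.~(\ref{wt}) with $\lambda=(1+\mu)/2$. No bound on $h'$ is used here.

(c) If $f\in\mathcal F$, then $h=\mathcal J^{-1}f\in\mathcal S_0$. Indeed, $|\int_0^yf/G|\le C|y|\Lambda L^K\le C\Lambda^2L^{K+1}$. The constant $c$ in Eq.~(\ref{Jinv}) is the average of this integral with weight $G\Lambda^{-2}$, so it is bounded. This bounds $h$, and $\Lambda h'=f/(\mu G\Lambda)-2\Lambda'h$ bounds its derivative.

By induction in Eq.~(\ref{Hk}), each $H_k$ is a polynomial in $u$ with coefficients in $\mathcal S_0$. So, with $v=\epsilon(1+|u|)^K$,
\[
|p|\le Cv,\qquad|H|+\Lambda|H_y|+|H_u|\le CvL^K .
\]

\emph{A positive approximation.} Choose a smooth function $\theta$ with $|\theta|\le1/4$, bounded derivative, and $\theta(z)=z$ near $0$. Put
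\[
\tilde H=\theta(H)-\int G\,\theta(H)\,dy,\qquad\tilde\rho=G(1+\tilde H).
\]
Then $|\tilde H|\le1/2$, and $\tilde\rho$ is a probability density. Since $|\theta(z)-z|+|\theta'(z)-1|\le C|z|^{N+1}$ and $\int GH=0$,
\begin{equation}
|\tilde H-H|+\Lambda|\partial_y(\tilde H-H)|+|\partial_u(\tilde H-H)|\le C\epsilon^{N+1}(1+|u|)^KL^K .
\label{cut}
\end{equation}

\emph{The residual.} Let $d=q(s)-r$ and $\Delta=|d-p|$. Regard
\[
\tilde\rho^{\,\nu}=\exp\{(\mu-d)[\ln G+\ln(1+\tilde H)]\}
\]
as a function of $\ln G$, $d$ and $\tilde H$. Let $G^\mu T(d,\tilde H)$ be its Taylor polynomial of degree $N$ in the last two variables. The coefficients of $T$ are polynomials in $\ln G$.

On the segment from $(0,0)$ to $(d,\tilde H)$ the exponent stays in $[\kappa,1]$. So all partial derivatives of order at most $N+2$ are bounded there by $CG^\kappa L^K$. Taylor's theorem, applied to the derivatives in $\ln G$ and in $\tilde H$, gives
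\[
\big|\partial_y[\tilde\rho^{\,\nu}-G^\mu T(d,\tilde H)]\big|\le CG^\kappa\Lambda^{-1}L^K(|d|+v)^{N+1}.
\]
Because $|d|\le1$, we have
\[
|d|^{N+1}+\sum_{j\le N}|d^j-p^j|\le C(\Delta+|p|^{N+1}),\qquad\Delta\,v\le\Delta+Cv^{N+2}.
\]
The first inequality follows by separating $|p|\le1$ from $|p|>1$, and the second by separating $v\le1$ from $v>1$.

Now replace $d$ by $p$ in $T$, then replace $\tilde H$ by $H$, and then discard the powers of $\epsilon$ above $N$. What remains is the polynomial in Eq.~(\ref{Sk}). By the last inequalities and Eq.~(\ref{cut}), the total error made in $\partial_y\tilde\rho^{\,\nu}$ is at most
\begin{equation}
CG^\kappa\Lambda^{-1}L^K\big[\Delta+\epsilon^{N+1}(1+|u|)^K\big].
\label{err}
\end{equation}

Consider $E=\mathcal I\,\partial_u\tilde H-\partial_y\tilde\rho^{\,\nu}-y\tilde\rho$. The terms of orders $0,\dots,N$ cancel by Eqs.~(\ref{profile}) and (\ref{hier}). The terms $\mathcal I\,\partial_u(\tilde H-H)$ and $yG(\tilde H-H)$ also obey the bound (\ref{err}), by (b), Eq.~(\ref{cut}) and $G\Lambda=G^\mu\Lambda^{-1}$. Integrating with Eq.~(\ref{wt}),
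\[
\|E\|_1\le C\big[\Delta+\epsilon^{N+1}(1+|u|)^K\big].
\]

\emph{Conclusion.} Apply Lemma~\ref{L1} to $P_1=P$ and $P_2=s^{-1}\tilde\rho(x/s,u)$. Then $f=-s^{-1}E(x/s,u)$, so $\|f\|_1=\|E\|_1$. Both densities are at most $C/s$, so $A(s)\ge(\phi^2-s^2)/C$. As $s_0\to0$, $W(P_1,P_2)\to W(P_0,\delta_0)=m_0$. The average $\langle(1+|u|)^K\rangle_\phi$ is a finite constant. Replacing $\tilde H$ by $H$ at $u=0$, with Eq.~(\ref{cut}), proves Eq.~(\ref{bound}).

For Eq.~(\ref{explicit}), take $\kappa=2/5$ and $\tilde\rho=G$. Equation~(\ref{apriori}), applied to $P$ and to the CO Green function, gives $sP\le1$ and $G\le1$. Hence $A=\kappa(\phi^2-s^2)/2$. Since $G$ is unimodal and $\int_0^1|\partial_\lambda(\lambda z^{\lambda-1})|\,dz=2/(e\lambda)$,
\[
\|E\|_1=\|\partial_y(G^\mu-G^\nu)\|_1\le2\int_0^1|\mu z^{\mu-1}-\nu z^{\nu-1}|\,dz\le\frac4{e\kappa}|q-r| .
\]
Lemma~\ref{L1} then gives the constants $\sqrt{5/\pi}<1.3$ and $5\sqrt{5\pi}/e<7.3$.

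\section{Proof of the classification of limit laws}\label{AppC}

Let $\lambda_n\to\infty$. The function $P_n(x,s)=\lambda_nP(\lambda_nx,\lambda_ns)$ solves Eq.~(\ref{main}) with exponent $q(\lambda_ns)$ and initial moment $m_0/\lambda_n$. Along a subsequence, $P_n\to P_\infty$ as in Appendix~\ref{AppA}, and the measures $ds\,\delta_{q(\lambda_ns)}(dq)$ converge weakly on bounded intervals to some $ds\,\omega_s(dq)$. The functions $(sP_n)^\nu$ converge in $L^1_{\rm loc}(dx)$, uniformly for $\nu\in[\kappa,1]$ and locally uniformly in $s$. Hence
\begin{equation}
\partial_sP_\infty=\partial_x^2\Psi_{\omega_s}(sP_\infty),\qquad P_\infty(0)=\delta_0 .
\label{relax}
\end{equation}
The solution of this problem is unique, and therefore even.

\emph{(ii) implies (i).} We have $\int_0^s\delta_{q(\lambda_ns')}ds'=s\,\bar\omega_{\lambda_ns}\to s\,\omega$, so $\omega_s=\omega$. The function $s^{-1}G_\omega(x/s)$ solves Eq.~(\ref{relax}), so it equals $P_\infty$. Thus $\rho(\cdot,\lambda_n)=P_n(\cdot,1)\to G_\omega$ in $L^1$. The sequence $\lambda_n$ was arbitrary, so $\rho\to G_\omega$.

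\emph{(i) implies (ii).} The ratio $b/\phi$ stays between two positive constants for large $\phi$. Otherwise, by Eq.~(\ref{apriori}), a subsequence of $bP(by,\phi)$ would tend to $\delta_0$ or uniformly to zero. It follows that the limit law has an even density $F$, of bounded variation and with a finite first moment, and that
\[
P_\infty(x,s)=B^{-1}F(x/B),\qquad s/C\le B(s)\le Cs .
\]
The function $B$ is locally Lipschitz. This follows from Eq.~(\ref{lip}) with $\chi=e^{-x^2}$, because $\int e^{-B^2z^2}F(z)\,dz$ has a strictly negative derivative in $B$.

Put $V(z)=\int_z^\infty z'F(z')\,dz'\ge0$. Then $\partial_sP_\infty=B'\,\partial_x^2[V(x/B)]$. Both $F$ and $V$ vanish at infinity, so Eq.~(\ref{relax}) gives, for almost every $s$ and $z$,
\[
\Psi_{\omega_s}\big(sF(z)/B\big)=B'(s)\,V(z).
\]
Therefore $B'>0$, and $F$ is continuous because $V$ is. The identity can be written as
\begin{equation}
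\int F(z)^{2-q}\,\sigma(dq)=V(z),\qquad\sigma(dq)\equiv\frac{(s/B)^{2-q}}{B'}\,\omega_s(dq).
\label{sigma}
\end{equation}
The values of $F$ fill an interval. By uniqueness of the Laplace transform, $\sigma$ is determined by $F$ alone. It depends neither on $s$ nor on the subsequence.

Since $\omega_s$ has mass one,
\[
B'=\Big[\int(B/s)^{2-q}\sigma(dq)\Big]^{-1},\qquad B(0^+)=0 .
\]
The right side decreases in $B$, so there is at most one positive solution. It is $B=\beta s$, where $\beta$ is the root of $\int\beta^{3-q}\sigma(dq)=1$. Thus $\omega_s=\beta^{3-q}\sigma\equiv\omega$ for almost every $s$ and for every subsequence. Integrating over $0<s<1$ gives $\bar\omega_\phi\to\omega$.

Finally, if $F$ is a $q$-Gaussian of index $r$, then $V$ is proportional to $F^{2-r}$ by Eq.~(\ref{profile}). Equation~(\ref{sigma}) then forces $\omega=\delta_r$. The converse holds because $G_{\delta_r}=G_r$. The condition $\bar\omega_\phi\to\delta_1$ is Eq.~(\ref{CLT}).

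\section{Proof of the tail law}\label{AppD}

Fix the final time $T$ and the corresponding width $\phi$. Put $\delta=q-1$ and $\delta_*=q_*(T)-1$. If $\delta_*=0$, the Green function is the heat kernel, so let $\delta_*>0$.

Approximate $q(s)$ almost everywhere on $(0,\phi)$ by step functions $q_n$ with $0<q_n-1\le\delta_*$. Their Green functions start as CO $q$-Gaussians. They are positive, even, nonincreasing in $|x|$, and smooth between the jumps. By Appendix~\ref{AppA} they converge to $P$, which inherits the symmetry and monotonicity. We first work with one approximant and omit the index $n$.

\emph{Barriers.} For $\eta\ge0$ and $l\in\mathbb R$ define
\[
k=\frac{4\nu^2}{\delta_*}+2\nu,\qquad\Sigma(l,\tau)=\int_0^\tau k\,e^{\delta l}\,d\tau',\qquad X(l,\tau)^2=(1+\eta)\Sigma(l,\tau)+\eta\,\Sigma(l,T).
\]
For $\tau>0$, $X$ increases in $l$ from $0$ to $\infty$. Given a shift $x_0$, define $U(x,\tau)=e^{-l}$ by $x-x_0=X(l,\tau)$. Implicit differentiation gives
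\[
U_\tau=\frac{UX_\tau}{X_l},\qquad(U^\nu)_{xx}=U^\nu\Big(\frac{\nu^2}{X_l^2}+\frac{\nu X_{ll}}{X_l^3}\Big).
\]
Let $\bar\delta$ and $v$ be the mean and variance of $\delta$ under the probability measure on $(0,T)$ proportional to $k\,[(1+\eta)\mathbf 1_{\tau'<\tau}+\eta]\,e^{\delta l}d\tau'$. Then
\[
\frac{X_l}X=\frac{\bar\delta}2,\qquad\frac{X_{ll}}X=\frac{\bar\delta^2}4+\frac v2,\qquad2XX_\tau=(1+\eta)k\,e^{\delta l},
\]
and so
\begin{equation}
U_\tau-(U^\nu)_{xx}=\frac{U^\nu}{2XX_l}\Big[(1+\eta)k-\frac{4\nu^2}{\bar\delta}-2\nu-\frac{4\nu v}{\bar\delta^2}\Big].
\label{barrier}
\end{equation}

We compare $U$ with $P$ on half-lines. Kato's inequality gives $\partial_\tau(U_1-U_2)_+\le\partial_x^2(U_1^\nu-U_2^\nu)_+$ for a subsolution $U_1$ and a supersolution $U_2$. Suppose that $U_1$ is bounded and that $U_1<U_2$ at the end point. Testing with a cutoff of width $R$ leaves an error $O(1/R)$, so $\int(U_1-U_2)_+$ cannot grow. Continuity in $L^1_{\rm loc}$ carries this across the jumps of $q$.

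\emph{Lower bound.} Take $\eta=0$. Since $\bar\delta\le\delta_*$ and $v\ge0$, $U$ is a subsolution. A density bounded by $P(0,\tau)$ has first absolute moment at least $1/(4P(0,\tau))$. So Eq.~(\ref{apriori}) gives $P(0,\tau)\ge\kappa/(8\phi)\equiv e^{-l_1}$.

Choose $x_0=-x_1$ with $x_1>\sqrt{\Sigma(l_1,T)}$. On $x\ge0$ we then have $U<e^{-l_1}$, and $U\to0$ uniformly as $\tau\to0$. Hence $P\ge U$ there.

\emph{Upper bound.} Take $\eta>0$. For $\gamma>0$ and $l\ge0$, the above probability measure gives the set $\{\delta<\delta_*-2\gamma\}$ a mass of at most
\begin{equation}
\frac{C_\eta\,T\,e^{-\gamma l}}{|\{\tau'<T:\delta>\delta_*-\gamma\}|},
\label{conc}
\end{equation}
where $C_\eta$ does not depend on $\tau$, $l$ or $n$. The denominator is bounded below for large $n$, by Fatou's lemma and the definition of $\delta_*$. Choosing first $\gamma$ small and then $l_0$ large makes $\delta_*-\bar\delta$ and $v$ as small as we like for $l\ge l_0$. The bracket in Eq.~(\ref{barrier}) is then positive, with $l_0$ independent of $\tau$ and of large $n$.

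Choose $x_0=e^{l_0}$. At the end point $x=x_0+X(l_0,\tau)$, monotonicity gives $P\le1/(2x)<U$. The mass of $P$ beyond $x_0$ vanishes as $\tau\to0$. Hence $P\le U$ beyond the end point.

\emph{Conclusion.} With $l=-\ln P(x,T)$, the two bounds say that for all large $x$
\begin{equation}
\sqrt{\Sigma(l,T)}-x_1\le x\le e^{l_0}+\sqrt{(1+2\eta)\,\Sigma(l,T)} .
\end{equation}
The constants and the threshold on $x$ can be taken independent of large $n$. Since $d\tau=s^{\nu_n}ds$, the functions $\Sigma$ converge locally uniformly in $l$. So the inequalities hold for the original $q$ at almost every large $x$, and by monotonicity at every large $x$.

As $\eta$ is arbitrary, $x^2\sim\Sigma(l,T)$. The weight $e^{\delta l}$ concentrates near $\delta=\delta_*$, as in Eq.~(\ref{conc}), so
\[
\Sigma(l,T)\sim\frac{2(2-q_*)(3-q_*)}{q_*-1}\int_0^Te^{\delta l}\,d\tau' .
\]
This is Eq.~(\ref{tail}). The tail exponent follows from $l^{-1}\ln\int_0^Te^{\delta l}d\tau'\to\delta_*$.

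Suppose finally that $P$ is a $q(\tau)$-Gaussian at every time. Continuity in $L^1$ makes $q$ continuous, and the tail exponent gives $q(\tau)=q_*(\tau)$. If this value exceeds $1$, then $P^{1-q_*}/x^2$ has a finite positive limit as $x\to\infty$. By Eq.~(\ref{tail}), so has $\int_0^\tau P^{\,q_*-q(\tau')}d\tau'$. By dominated convergence, the latter limit is the measure of $\{\tau'<\tau:q(\tau')=q_*\}$. Every value of $q$ above $1$ is therefore taken on a set of positive measure. A continuous function with only countably many values is constant, which completes the proof.

\end{document}
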